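\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\iell}{\hat{\ell}}
\newcommand{\graph}{\mathsf{G}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rk}
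\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Involution Prym--Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $\bar p$ be conjugate points on a double cover of curves. We study the line bundles $L$ in the Prym variety for which the spaces $H^0(L(jp-i\bar p))$ have prescribed dimensions. Sending the polar part of a section at $p$ to its Taylor expansion at $\bar p$ defines a symmetric or skew-symmetric linear map. Passing to its graph identifies our loci with pullbacks of Pawlowski's involution graph Schubert varieties. For \'etale covers we obtain a Prym--Brill--Noether theorem for every fixed-point-free involution. It gives existence, dimension, singularities and class, and when the locus is finite its points are counted by reduced involution words.

For ramified covers of a curve of genus $g$, Kanev's lower bound on the dimension of the twisted Prym--Brill--Noether locus $V^r_\eta$ was known to be attained by a general cover with at most four branch points. We show that it is attained for all $g$ and $r$ if and only if there are at most ten branch points. It is attained for every number of branch points when $g\geq\binom{r+2}{2}-5$, and this fails when $g<\binom r2$.
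\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to C$ be a double cover of smooth connected complex projective curves, with covering involution $\iota$. Write $g$ for the genus of $C$ and $2b$ for the number of branch points, and define $\eta$ by $\pi_*\cO_X=\cO_C\oplus\eta^{-1}$. Prym--Brill--Noether theory studies the loci in a Prym variety $P\subseteq\Pic(X)$ where line bundles have extra sections. We work in two cases:
\begin{enumerate}[(1)]
\item the \emph{\'etale case}, where $b=0$, $g\geq2$, and
\[P=\{L:\Nm L\cong K_C,\ h^0(L)\text{ is even}\};\]
\item the \emph{ramified case}, where $b\geq1$ and $P=\{L:\Nm L\cong K_C\otimes\eta\}$.
\end{enumerate}
In both cases $P$ is a translate of an abelian variety of dimension $g-1+b$. Let $\xi\in H^2(P,\QQ)$ be half the restriction of the theta class of $X$.

In the \'etale case, take $n$ even and let $\I_n$ be the set of fixed-point-free involutions in $S_n$. In the ramified case, let $\I_n$ be the set of all involutions in $S_n$. For $z\in\I_n$ and $0\leq i,j\leq n$, set
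\[r_z(i,j)=\#\{k\leq j: z(k)>i\}.\]

\begin{defn}
Let $p\in X$ be a point with $\bar p=\iota(p)\neq p$. The \emph{involution Prym--Brill--Noether locus} of $z\in\I_n$ is the closed subvariety
\[V^z=\{L\in P: h^0(L(jp-i\bar p))\geq r_z(i,j)\text{ for }1\leq i,j\leq n\}.\]
\end{defn}

Let $\iR(z)$ be the set of reduced involution words of $z$, and $\iell(z)$ their common length; see \S\ref{subsec:inv}. Let $\kappa(z)$ be $0$ in the \'etale case, and the number of $2$-cycles of $z$ in the ramified case.

\begin{thm}[Theorems~\ref{thm:class} and~\ref{thm:petri}, and Corollary~\ref{cor:many}]\label{thm:main}
Let $z\in\I_n$ and $\rho=\dim P-\iell(z)$.
\begin{enumerate}[(a)]
\item For every cover and every $p$, each component of $V^z$ has dimension at least $\rho$, and $V^z\neq\emptyset$ if $\rho\geq0$.
\item Suppose $(\pi,p)$ is general, and $\pi$ is \'etale or has at most four branch points. If $\rho<0$ then $V^z$ is empty. Otherwise $V^z$ has pure dimension $\rho$ and class
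\[[V^z]=2^{\kappa(z)}\,|\iR(z)|\,\frac{\xi^{\iell(z)}}{\iell(z)!}\in H^*(P,\QQ).\]
Up to smooth factors, its singularities are those of a skew-symmetric (\'etale case) or symmetric (ramified case) matrix Schubert variety.
\item Suppose $(\pi,p)$ is general and $b\geq3$. Then $\dim V^z\leq\max(\rho,b-3)$. In particular, $V^z$ has pure dimension $\rho$ if $\iell(z)\leq g+2$.
\end{enumerate}
\end{thm}

In the \'etale case $\xi$ is a principal polarization, so $\xi^{g-1}$ has degree $(g-1)!$.

\begin{cor}
For a general pointed \'etale cover and $\iell(z)=g-1$, the locus $V^z$ consists of exactly $|\iR(z)|$ points.
\end{cor}

If $k=r+1$ and $z=(1,k+1)(2,k+2)\cdots(k,2k)$, the inequality $h^0(L(kp-k\bar p))\geq k$ implies all the others. So $V^z$ is a translate of the usual Prym--Brill--Noether locus. For this $z$, the \'etale case of Theorem~\ref{thm:main} recovers theorems of Welters \cite{welters}, Bertram \cite{bertram}, and De Concini and Pragacz \cite{deconcini-pragacz}. For Jacobians, Pflueger \cite{pflueger} extended the Brill--Noether theorem to arbitrary conditions at two marked points, which are indexed by permutations. For Prym varieties, Tarasca \cite{tarasca} treated one marked point and Jeon \cite{jeon} treated vexillary conditions at two points. In both papers the locus is defined by Schubert conditions with respect to one isotropic flag. Most $V^z$ are not defined in this way, and to our knowledge no theorem covered them. Folded chains, and the combinatorics of Coxeter groups, also appear in tropical Prym--Brill--Noether theory \cite{len-ulirsch,clrw,jensen}.

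Our starting point is Pawlowski's idea \cite{pawlowski} of replacing a symmetric or skew-symmetric map by its graph in an isotropic Grassmannian. Rank conditions on the map then define \emph{involution graph Schubert varieties}, whose classes he computed. If $h^0(L)=0$, a section of $L(np)$ is determined by its polar part at $p$, and expanding it at $\bar p$ gives such a map. The map has poles along the theta divisor, but its graph makes sense on all of $P$. The graph is an isotropic subspace of the kind introduced by Mumford \cite{mumford-theta}. We show that $V^z$ is the preimage of an involution graph Schubert variety, and that transversality is controlled by a Petri map.

The same transversality criterion applies to an older problem with no marked points. In the ramified case, the \emph{twisted Prym--Brill--Noether locus} is
\[V^r_\eta=\{L\in P:h^0(L)\geq r+1\}.\]
Kanev \cite{kanev} bounded its dimension from below by $g-1+b-\binom{r+2}{2}$. Bud \cite{bud} proved that a general cover attains this bound when $b\leq2$. As far as we know, the question was open for all larger $b$.

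\begin{thm}[Theorem~\ref{thm:petri}, Corollary~\ref{cor:many} and Proposition~\ref{prop:excess}]\label{thm:kanev}
Let $\pi$ be a general cover with $2b\geq2$ branch points, let $r\geq 0$, and set $\rho=g-1+b-\binom{r+2}{2}$.
\begin{enumerate}[(a)]
\item Suppose $b\leq5$. If $\rho<0$ then $V^r_\eta$ is empty. Otherwise it has pure dimension $\rho$ and is smooth away from $V^{r+1}_\eta$.
\item Suppose $b\geq6$. Then $\dim V^r_\eta\leq\max(\rho,b-6)$. In particular, $V^r_\eta$ has pure dimension $\rho$ if $g\geq\binom{r+2}{2}-5$.
\item If $g<\binom r2$ and $b\geq2r+2$, then $\dim V^r_\eta\geq b-2r-2>\rho$.
\end{enumerate}
\end{thm}

Taking $g=0$ and $r=2$ in (c) shows that (a) fails for every $b\geq6$. Thus Kanev's bound is attained for all $g$ and $r$ exactly when $2b\leq10$. For fixed $r$, parts (b) and (c) locate the genus from which it is attained for all $b$, up to an error of at most $2r$. We do not close this gap: when $b\geq6$ and $g<\binom{r+2}{2}-5$, we do not determine $\dim V^r_\eta$ in general.

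\subsection{Outline}
In \S\ref{sec:prelim} we recall what we need about involutions and Prym varieties, and describe involution graph Schubert varieties by inequalities. In \S\ref{sec:graph} we pull these varieties back to $P$, compute their classes, and reduce transversality to the injectivity of a Petri map. Section~\ref{sec:chains} proves injectivity for covers with few branch points. Section~\ref{sec:many} treats the remaining covers by letting branch points collide.

\section{Preliminaries}\label{sec:prelim}

Cohomology has rational coefficients, and $\dim\emptyset=-1$. Covers with given $g$ and $b$, with or without a marked point, form an irreducible family. The word \emph{general} refers to a dense open subset of this family, which may depend on $z$. Set $\epsilon=+1$ in the \'etale case and $\epsilon=-1$ in the ramified case. For a vector space $U$, let
\[\Sigma U=\{\phi\in U\otimes U:\phi^t=-\epsilon\phi\}.\]

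\subsection{Involutions}\label{subsec:inv}
Let $1_n\in\I_n$ be $(1,2)(3,4)\cdots(n-1,n)$ in the \'etale case and the identity in the ramified case. A \emph{reduced involution word} of $z$ is a shortest word $a_1\cdots a_\ell$ such that
\[z=s_{a_\ell}\circ\cdots\circ s_{a_1}\circ1_n\circ s_{a_1}\circ\cdots\circ s_{a_\ell},\]
where $s_a=(a,a+1)$ and $\circ$ is the Demazure product. For $z\in\I_n$ and $z'\in\I_m$, write $z\times z'\in\I_{n+m}$ for their block sum. Replacing $z$ by $z\times1_m$ or $1_m\times z$ does not change $\iell(z)$, $\kappa(z)$ or $|\iR(z)|$.

Let $F_z$ be the involution Stanley symmetric function of $z$ \cite{HMP}, in its fixed-point-free version in the \'etale case. It is homogeneous of degree $\iell(z)$, and by its definition the coefficient of $x_1\cdots x_{\iell(z)}$ in it is $|\iR(z)|$. It lies in the $\QQ$-algebra $\Gamma$ generated by the odd power sums $p_1,p_3,\ldots$. This algebra is also generated by the Schur $Q$-functions $Q_d$, which satisfy
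\begin{equation}\label{eq:Q}
\sum_{d\geq0}Q_d\,t^d=\exp\Bigl(2\sum_{k\text{ odd}}p_kt^k/k\Bigr).
\end{equation}

\subsection{Involution graph Schubert varieties}
Let $W=\CC^n$, with its standard flag $E_\bullet$, and let $B\subseteq\GL(W)$ be the stabilizer of $E_\bullet$. Give $W\oplus W^*$ the form
\[\langle(v,\omega),(v',\omega')\rangle=\omega'(v)+\epsilon\,\omega(v').\]
Let $G$ be the Lagrangian Grassmannian $\LG(2n)$ if $\epsilon=-1$. If $\epsilon=+1$, let $G=\OG(2n)$ be the family of maximal isotropic subspaces that meet $W^*$ in even dimension. The group $B$ acts on $G$, and $T^*_UG=\Sigma U$. For $U\in G$, set
\[d_U(i,j)=\dim U\cap(E_j\oplus E_i^\perp),\]
where $E_i^\perp\subseteq W^*$ is the annihilator. Define
\[Y_z=\{U\in G:d_U(i,j)\geq r_z(i,j)\text{ for }1\leq i,j\leq n\}.\]

The graphs $\graph(f)$ of the maps $f:W\to W^*$ with $f^t=-\epsilon f$ form an open subset of $G$. On it, $d_{\graph(f)}(i,j)=j-\rank f_{[i][j]}$, where $f_{[i][j]}$ is the upper left $i\times j$ submatrix. The \emph{matrix Schubert variety} $M_z$ is the set of such $f$ with $\graph(f)\in Y_z$. Let $M_z^\circ\subseteq M_z$ be the subset where all the inequalities are equalities. The \emph{involution graph Schubert variety} of $z$ is the closure in $G$ of $\graph(M_z^\circ)$.

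\begin{thm}[\cite{pawlowski}, Lemma 5.4 with its proof, and Theorem 5.12]\label{thm:pawlowski}
The variety $M_z$ is the closure of $M_z^\circ$, and is irreducible of codimension $\iell(z)$. The class of the involution graph Schubert variety of $z$ is the image of $2^{\kappa(z)}F_z$ under the homomorphism $\Gamma\to H^*(G)$ sending $Q_d$ to $c_d(\mathcal U^*)$, where $\mathcal U$ is the tautological bundle.
\end{thm}

The first sentence rests on results of Bagno and Cherniavsky \cite{bagno-cherniavsky,cherniavsky}. Our subspaces will not always be graphs, so we need to know that $Y_z$ has no further components.

\begin{lem}\label{lem:automatic}
Every $U\in G$ satisfies $d_U(i,j)\geq r_{1_n}(i,j)$.
\end{lem}

\begin{proof}
Counting dimensions gives $d_U(i,j)\geq\max(0,j-i)$. This equals $r_{1_n}(i,j)$ unless $\epsilon=+1$ and $i=j$ is odd, when $r_{1_n}(i,i)=1$. In that case $E_i\oplus E_i^\perp$ is a maximal isotropic subspace outside the family $G$. So $d_U(i,i)$ is odd.
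\end{proof}

Consequently, the inequalities for $1_m\times z$ with $\min(i,j)\leq m$ hold automatically. So do those for $z\times1_m$ with $\max(i,j)>n$.

\begin{lem}\label{lem:closure}
$Y_z$ is the involution graph Schubert variety of $z$. For even $m\geq n$, there is a smooth surjection from an open subset of $M_{1_m\times z}$ onto $Y_z$.
\end{lem}

\begin{proof}
Use primes for the objects attached to $W'=\CC^{m+n}$, and identify $W$ with $W'/E'_m$. If $U'\in G'$ meets $E'_m\oplus0$ trivially, let $R(U')$ be the image of $U'\cap(W'\oplus E_m'^\perp)$ in $W\oplus W^*$. Then $R(U')$ is maximal isotropic, and
\[d_{R(U')}(i,j)=d_{U'}(m+i,m+j).\]
Taking $i=j=0$ shows that $R(U')\in G$. The map $R$ is smooth, because it is equivariant for the connected stabilizer of $E_m'\oplus 0$, which acts transitively on $G$.

Restrict $R$ to the open set $A$ of graphs in its domain. We claim that it is still surjective. Given $U\in G$, we can write $W=W_1\oplus W_2$ so that $U=\graph(f_1)\oplus W_2^*$ for some $f_1:W_1\to W_1^*$. If $\epsilon=+1$, then $\dim W_2$ is even. Write $E'_m=W_3\oplus W_4$ with $\dim W_3=\dim W_2$. Let $f'$ be the orthogonal sum of $f_1$, a hyperbolic form pairing $W_2$ with $W_3$, and a nondegenerate form on $W_4$. Then $\graph(f')\in A$ and $R(\graph(f'))=U$.

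By Lemma~\ref{lem:automatic}, the preimage of $Y_z$ in $A$ is $A\cap\graph(M_{1_m\times z})$. Hence $Y_z$ is irreducible of codimension $\iell(z)$. It contains the involution graph Schubert variety, which has the same codimension, so the two are equal.
\end{proof}

\subsection{Prym varieties}
We refer to \cite{mumford-prym} for basic facts. Every $L\in P$ has degree $2g-2+b$ and $\chi(L)=0$, and there is an isomorphism $L\otimes\iota^*L\cong K_X$. For rational sections $s,t$ of $L$, let $\beta(s,t)$ be the differential corresponding to $s\otimes\iota^*t$. The differential $\beta(s,s)$ is pulled back from a rational section of $K_C$ in the \'etale case, and of $K_C\otimes\eta$ in the ramified case. It follows that
\begin{equation}\label{eq:sign}
\iota^*\beta(s,t)=\epsilon\,\beta(t,s).
\end{equation}
We extend $\beta$ linearly to tensors. The classes $x-\iota x$ for $x\in X$ generate the abelian subvariety of $\Pic^0(X)$ of which $P$ is a translate.

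Fix a Poincar\'e bundle $\cL$ on $X\times P$ whose restrictions $\cL_x$ to $\{x\}\times P$ are algebraically trivial. After twisting by an element of $\Pic^0(P)$, we may assume that $\cL\otimes\iota^*\cL$ is the pullback of $K_X$. Then $\beta$ varies algebraically with $L$.

\section{Prym varieties and isotropic Grassmannians}\label{sec:graph}

\subsection{Description of loci}
Suppose $n\geq2g+b$. For $L\in P$, consider the $n$-dimensional spaces
\[W_L=L(np)/L\qquad\text{and}\qquad W_L^*=L/L(-n\bar p).\]
They are dual to each other under $(s,t)\mapsto\Res_p\beta(s,t)$. The subspaces $E_j=L(jp)/L$ form a flag in $W_L$, and $E_i^\perp=L(-i\bar p)/L(-n\bar p)$. Set $U_L=H^0(L(np))$.

\begin{prop}\label{prop:graph}
Expansion at $p$ and $\bar p$ embeds $U_L$ in $W_L\oplus W_L^*$ as a point of $G$, and
\[d_{U_L}(i,j)=h^0(L(jp-i\bar p))\qquad\text{for }0\leq i,j\leq n.\]
If $h^0(L)=0$, then $U_L$ is the graph of a map $W_L\to W_L^*$.
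\end{prop}

\begin{proof}
Since $n>\deg L$, we have $H^0(L(-n\bar p))=0$ and $\dim U_L=n$. By \eqref{eq:sign},
\begin{equation}\label{eq:form}
\langle s,t\rangle=\Res_p\beta(s,t)+\Res_{\bar p}\beta(s,t).
\end{equation}
This vanishes for $s,t\in U_L$ by the residue theorem. The formula for $d_{U_L}$ is immediate from the definitions. In particular $U_L\cap W_L^*=H^0(L)$. This gives the last claim, and shows that $U_L$ lies in the correct family when $\epsilon=+1$.
\end{proof}

Proposition~\ref{prop:graph} and Lemma~\ref{lem:automatic} show that $V^{z\times1_m}=V^z$. So from now on we assume that $n\geq2g+b$.

Let $\cB\to P$ be the principal $B$-bundle of isomorphisms $W_L\cong W$ that respect the flags. Sending such an isomorphism to the image of $U_L$ defines a $B$-equivariant morphism
\[\Phi:\cB\to G.\]
The preimage of $V^z$ in $\cB$ is $\Phi^{-1}(Y_z)$.

\subsection{Cohomological formulas}

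\begin{thm}\label{thm:class}
Every component of $V^z$ has codimension at most $\iell(z)$, and $V^z\neq\emptyset$ if $\iell(z)\leq\dim P$. If $\Phi$ is smooth, then the conclusions of Theorem~\ref{thm:main}(b) hold.
\end{thm}

\begin{proof}
The bound on codimension holds because $G$ is smooth and $Y_z$ has codimension $\iell(z)$.

The line bundles $E_j/E_{j-1}$ on $P$ are isomorphic to $\cL_p$, so they are topologically trivial. Since $B$ retracts onto its maximal torus, $\cB$ is topologically trivial. Hence $H^*(P)\to H^*(\cB)$ is injective.

The spaces $U_L$ form the restriction to $P$ of a Picard bundle. Its dual has total Chern class $e^{2\xi}$ \cite[Chapter VII, \S4]{ACGH}. By Theorem~\ref{thm:pawlowski} and Lemma~\ref{lem:closure}, $\Phi^*[Y_z]$ is therefore obtained from $2^{\kappa(z)}F_z$ by the substitution $Q_d\mapsto(2\xi)^d/d!$. By \eqref{eq:Q}, this sends $p_1$ to $\xi$ and the other odd power sums to $0$. The coefficient of $p_1^\ell$ in a symmetric function of degree $\ell$ is the coefficient of $x_1\cdots x_\ell$ divided by $\ell!$. Thus
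\[\Phi^*[Y_z]=2^{\kappa(z)}\,|\iR(z)|\,\xi^{\iell(z)}/\iell(z)!.\]
Since $\xi$ is ample, this class is nonzero when $\iell(z)\leq\dim P$. In that case $\Phi^{-1}(Y_z)\neq\emptyset$.

Suppose $\Phi$ is smooth. Then $\Phi^{-1}(Y_z)$ is empty or reduced of pure codimension $\iell(z)$, and its class is $\Phi^*[Y_z]$. It maps smoothly to both $V^z$ and $Y_z$. The claim about singularities now follows from Lemma~\ref{lem:closure}.
\end{proof}

\begin{ex}
Consider the \'etale case. The involution $z=(1,4)(2,3)$ has words $\mathbf{21}$ and $\mathbf{23}$, and $V^z$ is defined by $h^0(L(p-3\bar p))\geq1$. The involution $z=(1,3)(2,4)(5,7)(6,8)$ has words $\mathbf{26}$ and $\mathbf{62}$. Here $V^z$ is the intersection of two translates of the theta divisor of $P$, defined by $h^0(L(2p-2\bar p))\geq2$ and $h^0(L(6p-6\bar p))\geq2$. Both loci have class $\xi^2$ on a general cover.
\end{ex}

\subsection{Transversality}
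Let $\phi$ be a sum of tensor products of rational sections of two line bundles on a curve. In local coordinates and trivializations at two points $x$ and $x'$, it has a Laurent expansion $\sum c_{ae}\,u_1^au_2^e$. The \emph{order of $\phi$ at $(x,x')$} is the least $a+e$ with $c_{ae}\neq0$. It does not depend on the choices.

\begin{defn}
Let $N_p\subseteq P$ be the set of $L$ for which some nonzero $\phi\in\Sigma U_L$ has order $\geq0$ at $(p,\bar p)$ and satisfies $\beta(\phi)=0$. In the ramified case, let $N_\emptyset\subseteq P$ be the set of $L$ for which some nonzero $\phi\in\Sym^2H^0(L)$ satisfies $\beta(\phi)=0$.
\end{defn}

Each of these sets is the locus where a map of vector bundles with source $\Sigma U_L$ fails to be injective. So both are closed, also in families of covers.

\begin{prop}\label{prop:transverse}\hfill
\begin{enumerate}[(a)]
\item $\Phi$ is smooth over $P\setminus N_p$.
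\item In the ramified case, $\{L\in P\setminus N_\emptyset:h^0(L)=k\}$ is empty or smooth of codimension $\binom{k+1}{2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a point of $\cB$ over $L$. Suppose $\phi\in\Sigma U_L=T^*_{U_L}G$ annihilates the image of $d\Phi$. We prove two claims about $\phi$.

\emph{First, $\phi$ has order $\geq0$ at $(p,\bar p)$.} An element $a$ of the Lie algebra of $B$ gives the tangent vector to $G$ corresponding to the bilinear form
\[((v,\omega),(v',\omega'))\mapsto\omega'(av)-\epsilon\,\omega(av')\]
on $U_L$. Its pairing with $\phi$ is $2\operatorname{tr}(a\phi')$, where $\phi'$ is the component of $\phi$ in $W_L\otimes W_L^*$. This vanishes for all $a$ exactly when $\phi'\in\sum_jE_j\otimes E_j^\perp$. The tensor $\phi'$ records the coefficients of $u_1^au_2^e$ at $(p,\bar p)$ with $a<0$ and $e<n$. The condition says that those with $a+e<0$ vanish. All other monomials of $\phi$ have $a+e\geq0$ automatically.

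\emph{Second, $\beta(\phi)=0$.} Choose a general point $x\in X$ and a local coordinate $u$ centered at $x$. Let $x_\tau$ be the point $u=\tau$, and consider the arc
\[L_\tau=L(x_\tau-x+\iota x-\iota x_\tau)\]
in $P$. Near $p$ and $\bar p$, the bundles $L_\tau$ are identified with $L$, compatibly with $\beta$. This lifts the arc to $\cB$.

A section $s\in U_L$ deforms to first order as $s+\tau\dot s$. Here $\dot s$ is a section of $L(np+x+\iota x)$ with the polar part of $s/u$ at $x$ and of $-s/\iota^*u$ at $\iota x$. The resulting tangent vector to $G$ is the form $(s,t)\mapsto\langle\dot s,t\rangle$. By \eqref{eq:form}, the residue theorem and \eqref{eq:sign},
\[\langle\dot s,t\rangle=-\Res_x\beta(\dot s,t)-\Res_{\iota x}\beta(\dot s,t)=-\frac{\beta(s,t)-\epsilon\beta(t,s)}{du}(x).\]
Pairing with $\phi$ gives $-2(\beta(\phi)/du)(x)$. This is zero for general $x$, so $\beta(\phi)=0$.

If $L\notin N_p$, the two claims force $\phi=0$, which proves (a). For (b), the stratum $\{U\in G:\dim U\cap W^*=k\}$ is smooth, with conormal space $\Sym^2(U\cap W^*)$ at $U$. At $U_L$ this space is $\Sym^2H^0(L)$. By the second claim, $\Phi$ is transverse to the stratum when $L\notin N_\emptyset$.
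\end{proof}

\section{Petri maps on chains of curves}\label{sec:chains}

Degenerating to a chain is the method of Eisenbud and Harris \cite{eisenbud-harris} and Welters \cite{welters}. The spaces $T_S(L)$ below are Pflueger's coupled tensors, and Proposition~\ref{prop:chain} is a version, for curves with an involution, of his theorem on chains \cite{pflueger}.

\subsection{Coupled tensors}
Let $Y$ be a smooth connected projective curve and $S\subseteq Y$ a set of at most two points. For a line bundle $L$ on $Y$, let
\[T_S(L)\subseteq H^0(Y\setminus S,L)\otimes H^0(Y\setminus S,K_Y\otimes L^{-1})\]
be the span of the tensors $s\otimes t$ for which the differential $st$ is holomorphic on all of $Y$. Let $\mu:T_S(L)\to H^0(K_Y)$ be multiplication. Twisting $L$ by a divisor supported on $S$ changes neither $T_S(L)$ nor $\mu$.

\begin{lem}\label{lem:order}
A tensor $\psi\in H^0(Y\setminus S,L)\otimes H^0(Y\setminus S,K_Y\otimes L^{-1})$ lies in $T_S(L)$ if and only if it has order $\geq0$ at $(q,q)$ for each $q\in S$. It is enough to have order $\geq-1$ for one point of $S$ and order $\geq0$ for the other, if there is one.
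\end{lem}

\begin{proof}
Necessity is clear. Conversely, $\psi$ lies in a tensor product of two finite-dimensional spaces. Each of these carries at most two filtrations by order of vanishing, with graded pieces of dimension at most one. Choose bases $(s_k)$ and $(t_l)$ compatible with these filtrations. The members of each basis then have distinct orders at each $q\in S$.

Write $\psi=\sum c_{kl}\,s_k\otimes t_l$. At $(q,q)$ the terms have distinct leading monomials. So the order of $\psi$ is the minimum of $\ord_q(s_kt_l)$ over the pairs with $c_{kl}\neq0$. Under either hypothesis, each such $s_kt_l$ has at most one pole, which is simple. By the residue theorem it has none.
\end{proof}

Now suppose that $Y$ has a nontrivial involution $\iota$ preserving $S$. Set $\epsilon=+1$ if $\iota$ has no fixed points and $\epsilon=-1$ otherwise. A \emph{Prym bundle} is a line bundle $L$ with an isomorphism $\beta:L\otimes\iota^*L\to K_Y$ satisfying \eqref{eq:sign}. Using $\beta$, we view $T_S(L)$ as the span of the tensors $s\otimes t\in H^0(Y\setminus S,L)^{\otimes2}$ with $\beta(s,t)$ holomorphic. Then $\mu$ becomes $\beta$. Set
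\[T^-_S(L)=T_S(L)\cap\Sigma H^0(Y\setminus S,L).\]

\begin{defn}
The pair $(Y,S)$ is \emph{Petri} if $\mu$ is injective on $T_S(L)$ for every line bundle $L$. It is \emph{Prym--Petri} if $\mu$ is injective on $T_S^-(L)$ for every Prym bundle $L$.
\end{defn}

\begin{lem}\label{lem:pieces}\hfill
\begin{enumerate}[(a)]
\item $(Y,S)$ is Petri if $Y$ is rational. It is Petri if $Y$ has genus $1$ and $S$ is one point, or two points with nontorsion difference.
\item $(Y,\{q,\iota q\})$ is Prym--Petri if $Y$ has genus $1$ and $\iota$ has no fixed points.
\item $(Y,\{w\})$ is Prym--Petri if $Y$ has genus $2$, $\iota$ is hyperelliptic, and $\iota w=w$.
\item $(Y,\{q_1,q_2\})$ is Prym--Petri if $Y$ has genus $2$, the fixed points of $\iota$ are exactly $q_1$ and $q_2$, and $\delta=q_1-q_2$ is not torsion.
\end{enumerate}
\end{lem}

\begin{proof}\hfill
\begin{enumerate}[(a)]
\item If $Y$ is rational then $T_S(L)=0$. In genus $1$, a nonzero holomorphic $st$ has no zeros, so $\dv(s)$ is supported on $S$. The hypothesis implies that $L$ determines this divisor. So $T_S(L)$ is spanned by at most one tensor $s\otimes t$, and $st\neq0$.

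\item If $\beta(s,t)$ is nonzero and holomorphic, then $\dv(s)=a(q-\iota q)$ for some $a$, and $\dv(t)=-\iota\dv(s)=\dv(s)$. So $T_S(L)$ consists of symmetric tensors. Since $\epsilon=+1$, we get $T_S^-(L)=0$.

\item Here $\deg L=1$, and $T_S(L)$ is the sum of the spaces $H^0(L(aw))\otimes H^0(L(-aw))$ for $|a|\leq1$. If $L\not\cong\cO(w)$, only $a=0$ contributes. Then $T_S(L)$ is spanned by at most one tensor $s\otimes s$, and $\beta(s,s)\neq0$.

If $L=\cO(w)$, let $s$ span $H^0(L)$, and let $x$ be an invariant function whose only pole is a double pole at $w$. Then $T_S^-(L)$ is spanned by $s\otimes s$ and $s\otimes xs+xs\otimes s$. Their images $\beta(s,s)$ and $2x\beta(s,s)$ are independent.

\item Again $\deg L=1$, and $T_S(L)$ is the sum of the spaces $H^0(L(D))\otimes H^0(L(-D))$, where $D$ is supported on $S$ and $|\deg D|\leq1$. No such twist $L(D)$ is trivial. Indeed, this would give $-2D\sim K_Y\sim q_1+q_2$, making an odd multiple of $\delta$ trivial. So only the divisors $D=m\delta$ contribute.

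Let $M$ be the set of $m$ for which $L(m\delta)\cong\cO(y_m)$ for some point $y_m$. By the previous paragraph, $y_m\notin S$. If $m\in M$, then $-m\in M$ and $\iota y_m+y_{-m}\sim K_Y$.

Suppose $m\neq m'$ both lie in $M$. The class $y_m-y_{m'}\sim(m-m')\delta$ is nonzero and $\iota$-invariant, so
\[y_m+\iota y_{m'}\sim\iota y_m+y_{m'}.\]
These two divisors are distinct, because $y_m\neq y_{m'}$ and $y_m\neq\iota y_m$. Hence they are canonical, which gives $m'=-m$.

Thus $T_S^-(L)$ is zero or spanned by one tensor $s\otimes t+t\otimes s$, where $\omega=\beta(s,t)$ vanishes at $y_m$. The image of this tensor is $\omega-\iota^*\omega$. A nonzero invariant differential is pulled back from the elliptic curve $Y/\iota$, so it vanishes only on $S$. Therefore $\omega\neq\iota^*\omega$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Smoothing chains}
Let $X_0=Y_1\cup\cdots\cup Y_m$ be a chain of smooth curves. Let $S\subseteq X_0$ be empty, or consist of one smooth point on each end of the chain (two points of $Y_1$ if $m=1$). Let $S_i\subseteq Y_i$ be the set of nodes and points of $S$ on $Y_i$. Suppose $\iota$ is an involution of $X_0$ of one of two kinds:
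\begin{enumerate}[(i)]
\item $m$ is odd, $\iota$ reverses the chain and fixes no node, and $S=\{p,\iota p\}$;
\item $\iota$ preserves each component and acts nontrivially on it, and $S=\emptyset$.
\end{enumerate}
Then $X_0\to X_0/\iota$ is an admissible double cover. So $(X_0,\iota,S)$ can be smoothed \cite{harris-mumford}.

\begin{prop}\label{prop:chain}
Suppose $(Y_i,S_i)$ is Prym--Petri when $\iota Y_i=Y_i$, and Petri otherwise. Then a general cover with the same $g$ and $b$ as a smoothing of $X_0$ has $N_p=\emptyset$ in case (i), and $N_\emptyset=\emptyset$ in case (ii).
\end{prop}

\begin{proof}
Suppose not. By properness, the set in question is then nonempty for every cover of this type. Let $\mathcal X\to\Delta$ be an equivariant smoothing over a curve, with local parameter $\tau$ at the special point. After a finite base change, the generic fiber carries a Prym bundle $L$ and a nonzero $\phi\in T_S^-(L)$ with $\beta(\phi)=0$. Here we have used Lemma~\ref{lem:order}.

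Replace $\mathcal X$ by its minimal resolution. This inserts chains of rational curves at the nodes. They are Petri, so the hypothesis persists. Extend $L$ to a line bundle $L$ on $\mathcal X$. Using $\beta$, view $\phi$ as a rational section $\psi$ of $L\boxtimes(\omega_{\mathcal X/\Delta}\otimes L^{-1})$ on $\mathcal X\times_\Delta\mathcal X$. It vanishes on the diagonal.

Let $v_i$ be the order of $\psi$ along $Y_i\times Y_i$, and let $\psi_i$ be the restriction of $\tau^{-v_i}\psi$ to this surface. Writing $L_i=L|_{Y_i}$, we have
\[0\neq\psi_i\in H^0(Y_i\setminus S_i,L_i)\otimes H^0(Y_i\setminus S_i,K_{Y_i}\otimes L_i^{-1}),\]
and $\psi_i$ vanishes on the diagonal. If $q\in S\cap Y_i$, then $\psi_i$ has order $\geq0$ at $(q,q)$, because this holds on the generic fiber.

Now let $q$ be the node joining $Y_i$ to a neighbor $Y_{i'}$. Choose analytic coordinates $uu'=\tau$, with $u$ a coordinate on $Y_i$. Trivialize $L$ near $q$ and expand
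\[\psi=\sum_{a,e}c_{ae}(\tau)\,u_1^au_2^e\,\frac{du_2}{u_2}.\]
Then $v_i=\min\ord_\tau c_{ae}$. Substituting $u=\tau/u'$ gives $v_{i'}=\min(\ord_\tau c_{ae}+a+e)$. So every term that survives in $\psi_i$ has $a+e\geq v_{i'}-v_i$. Hence $\psi_i$ has order at least $v_{i'}-v_i-1$ at $(q,q)$.

Choose the smallest $i$ for which $v_i$ is minimal. Then $\psi_i$ has order $\geq0$ at the node shared with $Y_{i-1}$, and order $\geq-1$ at the node shared with $Y_{i+1}$, whenever these nodes exist. By Lemma~\ref{lem:order}, $\psi_i$ is a nonzero element of $T_{S_i}(L_i)$ with $\mu(\psi_i)=0$. So $(Y_i,S_i)$ is not Petri, and we must have $\iota Y_i=Y_i$.

After scaling by a power of $\tau$, the pairing $\beta$ restricts to an isomorphism
\[\beta_i:L_i\otimes\iota^*L_i\to K_{Y_i}(D)\]
satisfying \eqref{eq:sign}, where $D$ is an invariant divisor supported on $S_i$. The multiplicity of $D$ at a fixed point of $\iota$ is even. Indeed, in that case $\epsilon=-1$, so $\beta_i(s,s)$ is anti-invariant for a local generator $s$, and an anti-invariant differential has even order at a fixed point. Therefore $D=D'+\iota D'$ with $D'$ supported on $S_i$, and $L_i(-D')$ is a Prym bundle. The symmetry of $\phi$ specializes, so $\psi_i\in T^-_{S_i}(L_i(-D'))$. This contradicts the Prym--Petri hypothesis.
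\end{proof}

\begin{thm}\label{thm:petri}
A general cover has $N_p=\emptyset$ if $0\leq b\leq2$, and $N_\emptyset=\emptyset$ if $1\leq b\leq5$.
\end{thm}

For $b=1,2$, the statement about $N_p$ also follows from Bud's coupled Gieseker--Petri theorem \cite{bud}.

\begin{proof}
For $N_p$ we use a chain of type (i). Its middle component is
\begin{itemize}
\item a genus $1$ curve with a fixed-point-free involution, if $b=0$;
\item a double cover of $\mathbb P^1$ with $2b$ branch points, if $b=1$ or $b=2$.
\end{itemize}
Mark a very general conjugate pair of points on it. At each of the two points, attach a copy of the same chain of elliptic curves. This chain has length $g-1$ if $b=0$ and length $g$ otherwise, and the two special points on each of its components have nontorsion difference. Lemma~\ref{lem:pieces}(a,b) verifies the hypothesis of Proposition~\ref{prop:chain}.

For $N_\emptyset$, write $b-1=h+h'$ with $0\leq h,h'\leq2$. Use a chain of type (ii) whose two ends are double covers of $\mathbb P^1$ of genera $h$ and $h'$, each attached at a ramification point. Between them put $g$ double covers of elliptic curves, each branched at two points with nontorsion difference and attached at its two ramification points. The quotient has arithmetic genus $g$. There are $(2h+1)+(2h'+1)=2b$ branch points away from the nodes. Now apply Lemma~\ref{lem:pieces}(a,c,d) and Proposition~\ref{prop:chain}.
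\end{proof}

Theorem~\ref{thm:main}(a,b) follows from Theorem~\ref{thm:class}, Proposition~\ref{prop:transverse}(a) and Theorem~\ref{thm:petri}.

In the ramified case, $V^r_\eta$ is a translate of $V^z$ for $z=(1,r+2)\cdots(r+1,2r+2)$, and this involution has $\iell(z)=\binom{r+2}{2}$. So $V^r_\eta$ is nonempty when its expected dimension is nonnegative, and every component has at least that dimension. Theorem~\ref{thm:kanev}(a) now follows from Proposition~\ref{prop:transverse}(b) and Theorem~\ref{thm:petri}.

\section{Covers with many branch points}\label{sec:many}

\subsection{Colliding branch points}
Let $N$ denote either $N_p$ or $N_\emptyset$. Fix $g$, and take $n$ large enough for all values of $b$ under consideration. Let $\nu_b$ be the dimension of $N$ for a general cover with $2b$ branch points. To compare consecutive values of $b$ we use a rank one degeneration of the Prym variety, much as Ciliberto and van der Geer do for Andreotti--Mayer loci \cite{ciliberto-vdg}.

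\begin{lem}\label{lem:nontorsion}
Suppose $b\geq2$, and let $q\in X$ be very general. Then $\cL_q\otimes\cL_{\iota q}^{-1}$ is nontrivial on every complete irreducible curve mapping finitely to $P$.
\end{lem}

\begin{proof}
Up to sign, $\cL_q\otimes\cL_{\iota q}^{-1}$ is the image of $q-\iota q$ under the restriction map $\Pic^0(X)\to\Pic^0(P)$. This map is an isogeny on the abelian subvariety generated by the classes $q-\iota q$. So as $q$ varies, these line bundles generate $\Pic^0(P)$. Each proper closed subgroup of $\Pic^0(P)$ therefore contains them for only finitely many $q$. There are countably many such subgroups, so a very general $q$ avoids them all.

If a smooth complete curve maps finitely to $P$, the line bundles in $\Pic^0(P)$ that become trivial on it form a proper closed subgroup. Apply this to the normalization of the given curve.
\end{proof}

\begin{prop}\label{prop:collide}
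For $b\geq2$ we have $\nu_{b+1}\leq\nu_b+1$.
\end{prop}

\begin{proof}
We may assume $\nu_{b+1}\geq1$. Take a general cover $X\to C$ with $2b$ branch points, with a general marked point if $N=N_p$. Take a very general point $q\in X$, and let $\sigma:X\to X_0$ be the map that glues $q$ to $\iota q$. Then $X_0$ is a double cover of $C$ whose branch divisor has acquired the double point $2\pi(q)$. Separating this double point gives a family of integral curves $X_\tau$. For $\tau\neq0$, these are smooth covers with $2b+2$ branch points.

Consider the relative compactified Jacobian of this family, which is projective over the base \cite{altman-kleiman}. For $\tau\neq0$, the Prym variety of $X_\tau$ is defined by the condition $\det\pi_*F\cong K_C$. Let $\mathcal N_0$ be the special fiber of the closure of $\bigcup_{\tau\neq0}N(X_\tau)$. By semicontinuity, $\dim\mathcal N_0\geq\nu_{b+1}$. Every $F\in\mathcal N_0$ is a torsion-free sheaf of rank one on $X_0$ with $\det\pi_*F\cong K_C$.

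Let $\mathbb P\to P$ be the $\mathbb P^1$-bundle over the Prym variety of $X$ whose fiber at $L$ consists of the one-dimensional quotients $\lambda$ of $L(q)|_q\oplus L(q)|_{\iota q}$. The map
\[(L,\lambda)\mapsto\ker\bigl(\sigma_*L(q)\to\lambda\bigr)\]
is finite, and its image is the set of all sheaves $F$ as above; compare \cite{oda-seshadri}. The two summands define disjoint sections of $\mathbb P$, which give the sheaves $\sigma_*L$ and $\sigma_*L(q-\iota q)$. The complement of these sections is the $\CC^*$-torsor associated with $\cL_q\otimes\cL_{\iota q}^{-1}$.

Choose an irreducible component $Z$ of the preimage of $\mathcal N_0$ in $\mathbb P$ with $\dim Z\geq\nu_{b+1}\geq1$. By Lemma~\ref{lem:nontorsion}, the torsor contains no complete curve. So $Z$ meets one of the two sections. These are Cartier divisors, so the intersection has dimension at least $\nu_{b+1}-1$. It remains to show that $\sigma_*L'\in\mathcal N_0$ implies $L'\in N(X)$.

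Write $\sigma_*L'$ as the limit of a one-parameter family of line bundles $L_\tau\in N(X_\tau)$. After a base change there is a corresponding family of nonzero tensors $\phi_\tau$, lying in $\Sym^2H^0(L_\tau(np))$ or $\Sym^2H^0(L_\tau)$ respectively. Scale by a power of the parameter so that it has a nonzero limit $\phi_0$. This limit lies in $\Sym^2H^0(L'(np))$ or $\Sym^2H^0(L')$. The order condition at $(p,\bar p)$ is closed. The equation $\beta(\phi_\tau)=0$ says that $\phi_\tau$ vanishes on the graph of $\iota$ in $X_\tau\times X_\tau$. This also passes to the limit, as one sees away from the node. Hence $L'\in N(X)$, and $\nu_b\geq\nu_{b+1}-1$.
\end{proof}

\begin{cor}\label{cor:many}
A general cover has $\dim N_p\leq b-3$ if $b\geq2$, and $\dim N_\emptyset\leq b-6$ if $b\geq5$.
\end{cor}

\begin{proof}
Use induction on $b$. Theorem~\ref{thm:petri} is the base case and Proposition~\ref{prop:collide} is the inductive step.
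\end{proof}

By Proposition~\ref{prop:transverse}, a component of $V^z$ that is not contained in $N_p$ has the expected dimension. So does a component of $V^r_\eta$ that is not contained in $N_\emptyset$. Corollary~\ref{cor:many} therefore gives the upper bounds in Theorem~\ref{thm:main}(c) and Theorem~\ref{thm:kanev}(b). The remaining claims there follow from Theorem~\ref{thm:class}, because
\begin{align*}
g-1+b-\iell(z)\geq b-3&\iff\iell(z)\leq g+2,\\
g-1+b-\tbinom{r+2}{2}\geq b-6&\iff g\geq\tbinom{r+2}{2}-5.
\end{align*}

\subsection{Excess components}

\begin{prop}\label{prop:excess}
If $b\geq2r+2$, then every cover has $\dim V^r_\eta\geq b-2r-2$. This exceeds $g-1+b-\binom{r+2}{2}$ exactly when $g<\binom r2$.
\end{prop}

\begin{proof}
Let $D$ be an effective divisor on $X$ of degree $e=b-2r-2$. Choose a line bundle $M$ on $C$ with
\[M^2\cong K_C\otimes\eta\otimes\cO_C(-\pi_*D).\]
Then $\deg M=g+r$, so $h^0(M)\geq r+1$. The line bundle $L=(\pi^*M)(D)$ has norm $K_C\otimes\eta$, so it lies in $V^r_\eta$.

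We have $L\otimes\iota^*L^{-1}\cong\cO(D-\iota D)$. The curve $\{x-\iota x:x\in X\}$ generates an abelian variety of dimension $g-1+b>e$. So the sums of $e$ of its points form a variety of dimension $e$. Hence $\dim V^r_\eta\geq e$. The last claim follows from the identity $\binom{r+2}{2}-2r-2=\binom r2-1$.
\end{proof}

This proves Theorem~\ref{thm:kanev}(c). When $g=0$ and $r=2$, the proposition gives a family of dimension $b-6$ in $V^2_\eta$, whose expected dimension is $b-7$. So the term $b-6$ in Theorem~\ref{thm:kanev}(b) cannot be lowered uniformly in $g$.

\end{document}
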